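\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Baum}{\operatorname{Baum}}

\title[The $2$-fusion system of $L_4(\lowercase{q})$]{A short proof of Lynd's
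characterization of the $2$-fusion system of $L_4(\lowercase{q})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lynd characterized the $2$-fusion system of $L_4(q)$, $q \equiv 3 \pmod 4$, by
an involution centralizer which contains the Baumann subgroup and has a
dihedral component with cyclic centralizer. We give a short proof of his
theorem. It uses only textbook results and the Thompson transfer lemma for a
cyclic quotient. In particular it needs neither linking systems and tameness,
nor Oliver's splitting theorem, nor the classification of fusion systems over
$D_{2^k} \wr C_2$.
\end{abstract}
\maketitle

A standard form problem asks for the simple groups, or simple fusion systems,
in which a given component occurs in an involution centralizer and has a small
centralizer there. Such problems make up much of Aschbacher's program for
$2$-fusion systems \cite[II.13--15]{AKO}, and one hope for that program is that
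they are easier for fusion systems than for groups. Lynd \cite{Lynd} bore this
out for components of type $L_2(q)$ with the theorem below. Related problems for
other components were later solved by Lynd and Rainbolt \cite{LR} and by Henke
and Lynd \cite{HL}.

For a finite $2$-group $S$, let $J(S)$ be generated by the elementary abelian
subgroups of largest order, and put $\Baum(S) = C_S(\Omega_1(Z(J(S))))$. A
saturated $2$-fusion system $\K$ is \emph{perfect} when $O^2(\K) = \K$. If $\K$
is normal in a saturated system $\C$ over $T$, then $C_T(\K)$ denotes the
largest subgroup $X \leq T$ with $\K \subseteq C_\C(X)$ \cite[(6.7)]{Asch}.

\begin{main}[Lynd]\label{T:main}
Suppose $\F$ is a perfect saturated fusion system over a finite $2$-group $S$,
with $O_2(\F) = 1$. Suppose that for some fully $\F$-centralized involution $x$,
and with $T = C_S(x)$,
\begin{enumerate}[label=\textup{(\arabic*)}]
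\item $C_\F(x)$ has a perfect normal subsystem $\K$ over a dihedral group $P$
of order $2^k$,
\item $C_T(\K)$ is cyclic, and
\item $T$ contains $\Baum(S)$.
\end{enumerate}
Then $S \cong D_{2^k} \wr C_2$, and $\F$ is isomorphic to the $2$-fusion system
of $L_4(q)$ for each prime power $q \equiv 3 \pmod 4$ with $\nu_2(q+1) = k-1$.
\end{main}
\begin{proof}
If $x^\F = \{x\}$, then $\gen{x} \norm \F$ by Alperin's fusion theorem. So
$x^\F \neq \{x\}$ and Hypothesis~\ref{H:main} holds.
Propositions~\ref{P:central} and \ref{P:wreath} give the structure of $S$. By
Proposition~\ref{P:unique} at most one fusion system satisfies
Hypothesis~\ref{H:main} for a given $k$, and by Proposition~\ref{P:exists} that
of $L_4(q)$ does.
\end{proof}

As in \cite{Lynd}, the dihedral group in (1) is understood to be nonabelian, so
$k \geq 3$. Primes $q$ as in the conclusion exist by Dirichlet's theorem.

The only earlier proof of Theorem~\ref{T:main} known to us is the one in
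\cite{Lynd}. It obtains the structure of $T$ by realizing an extension of $\K$
inside the automorphism group of a group $L_2(r)$, through the theory of
tameness \cite{AOV} and the vanishing of certain higher limits. It then treats
four cases. The last of these involves presentations of two larger candidates
for $S$, Oliver's splitting theorem \cite{OSplit}, and Oliver's classification
of reduced fusion systems over $D_{2^k} \wr C_2$ \cite{ORank}.

The present proof rests on one decomposition. For each four subgroup $V$ of
$P$, the saturation axioms provide a canonical group of automorphisms of
$C_T(V)$ of order $3$, whose fixed subgroup $X_V$ satisfies
$N_T(V) = N_P(V) \times X_V$. Comparing the groups $X_V$ for the two classes of
$V$ gives all we need about $T$ (Section~\ref{S:centralizer}). There are then
two cases, according to whether the central involution $z$ of $P$ is central in
$S$. If it is, the decomposition is respected by $\F$ and not just by
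$C_\F(x)$ (Lemma~\ref{L:rigid}). This replaces Section~5 of \cite{Lynd}, and a
single transfer ends the case. If it is not, the $X_V$ determine the fusion of
involutions in $J(S)$, and a second transfer determines $S$. Finally, the
identification of $\F$ in Section~\ref{S:identify} is direct, because the fusion
of involutions is known by then. Its conclusion is a special case of Oliver's
classification, which we do not use.

Several ideas are retained from \cite{Lynd}, whose Sections~3 and 4 in turn
follow Gorenstein, Lyons and Solomon \cite{GLS6}. The count of conjugates of $x$
in a group of order $8$ in Lemma~\ref{L:alpha} comes from \cite[\S3]{Lynd}, and
the plan of transferring modulo a dihedral overgroup of $P$ from
\cite[\S4]{Lynd}. From \cite[\S6]{Lynd} come the decomposition of $J(S)$ into
two conjugates of $P$, the fusion calculation in Lemma~\ref{L:match}, the
construction of involutions outside $T$, and the idea of transferring them while
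tracking the central involution. Automorphisms like those in
Lemma~\ref{L:theta} are used for general normal subsystems by Aschbacher
\cite{Asch} and Henke \cite{Henke}. The comparison of extensions of an
automorphism by means of $H^1$ in Lemma~\ref{L:moveZ} is a standard device.

\subsection*{Notation}
Maps are composed from left to right and written exponentially, and $c_g$ is
conjugation by $g$. We write $u \sim u_1$ for conjugacy in $\F$, and $u^\F$ for
the $\F$-class of $u$. The $2$-adic valuation is $\nu_2$, and $\Sigma_n$ is the
symmetric group. Other notation is that of \cite{AKO}.

\section{Preliminary results}\label{S:prelim}

\subsection{Fusion systems}
Let $\F$ be a saturated fusion system over a $2$-group $S$. We use the following
facts freely.
\begin{itemize}
\item (Sylow axiom) If $E$ is fully normalized, then it is fully centralized and
$\Aut_S(E)$ is a Sylow $2$-subgroup of $\Aut_\F(E)$.
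\item (Extension axiom) An $\F$-isomorphism $\phi\colon E \to E_1$ with $E_1$
fully centralized extends in $\F$ to the group of all $g \in N_S(E)$ with
$\phi^{-1}c_g\phi \in \Aut_S(E_1)$, and in particular to $EC_S(E)$.
\item If $E_1$ is a fully normalized conjugate of $E$, then some morphism
defined on $N_S(E)$ carries $E$ to $E_1$ \cite[I.2.6]{AKO}.
\item $C_\F(E)$ is saturated if $E$ is fully centralized, and $N_\F(E)$ is
saturated if $E$ is fully normalized \cite[I.5.5]{AKO}.
\item (Alperin's fusion theorem) $\F$ is generated by the groups $\Aut_\F(E)$
with $E$ fully normalized, centric and radical \cite[A.10]{BLO}.
\item $\F$ is perfect if and only if its focal subgroup is $S$
\cite[I.7.5]{AKO}.
\end{itemize}

We also need, twice, the simplest case of the Thompson--Lyons transfer lemma.

\begin{theorem}[\cite{LyndTL}]\label{T:transfer}
Suppose $\F$ is perfect, $N \norm S$, and $S/N$ is cyclic. Then each involution
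of $S - N$ has a fully centralized $\F$-conjugate in $N$.
\end{theorem}

\subsection{Cyclic and dihedral groups}\label{SS:dihedral}

\begin{lemma}\label{L:cyclic}
Let $N$ be a cyclic normal subgroup of a $2$-group, with involution $i$. An
element $b$ which does not centralize $N$ is $N$-conjugate to $bi$.
\end{lemma}
\begin{proof}
The map $n \mapsto [b,n]$ is a nontrivial endomorphism of $N$, so its image
contains $i$.
\end{proof}

Throughout, $P$ is dihedral of order $2^k \geq 8$, with cyclic maximal subgroup
$C = \gen{c}$. Fix $v \in C$ of order $4$, and put $z = v^2$. The noncentral
involutions of $P$ form two classes of size $2^{k-2}$. Each class generates a
maximal subgroup, while two involutions from different classes generate $P$.
Correspondingly, the set $\V$ of four subgroups of $P$ falls into two
$P$-classes. For $V \in \V$ we have $C_P(V) = V$ and
$N_P(V) = V\gen{v} \cong D_8$. Note that $u^v = uz$ whenever $u$ inverts $v$.

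\begin{lemma}\label{L:K}
A perfect saturated fusion system $\K$ over $P$ is generated by $\Inn(P)$ and
the full groups $\Aut(V)$, $V \in \V$. In particular, all involutions of $P$ are
$\K$-conjugate.
\end{lemma}
\begin{proof}
The members of $\V$ are the only subgroups of $P$ with nontrivial automorphisms
of odd order. So $\K$ is generated by $\Inn(P)$ and those $\Aut_\K(V)$ which
equal $\Aut(V)$. If equality held for at most one class of $V$, the focal
subgroup would lie in the maximal subgroup generated by that class.
\end{proof}

\section{Structure of the involution centralizer}\label{S:centralizer}

The following is assumed from here until Proposition~\ref{P:exists}.

\begin{hypothesis}\label{H:main}
$\F$ is a perfect saturated fusion system over $S$, and $x$ is a fully
centralized involution with $x^\F \neq \{x\}$ which satisfies (1)--(3) of
Theorem~\ref{T:main}.
\end{hypothesis}

Put $\C = C_\F(x)$, $t = xz$, and $Z = \gen{x,z} \leq Z(T)$. As $\K$ is normal in
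$\C$, the group $P$ is strongly $\C$-closed, and $x \notin P$ by
Lemma~\ref{L:K}. Let $T_0$ be the subgroup of $T$, of index at most $2$, which
preserves both $P$-classes in $\V$.

\begin{lemma}\label{L:theta}
For each $V \in \V$ there is a unique subgroup $\gen{\theta_V}$ of order $3$ in
$\Aut_\C(C_T(V))$ with $[C_T(V),\theta_V] = V$. Its fixed subgroup $X_V$ contains
$x$, and
\[
C_T(V) = V \times X_V, \qquad N_T(V) = N_P(V) \times X_V, \qquad
T_0 = P \rtimes X_V.
\]
\end{lemma}
\begin{proof}
Put $W = C_T(V)$. Then $W \cap P = V$, so $N_T(W) = N_T(V)$. The order of this
group is independent of $V$, because the $T$-orbits on $\V$ have equal length.
For $\phi \in \Hom_\C(W,T)$ we have $W^\phi \cap P = V^\phi$, so
$N_T(W^\phi) \leq N_T(V^\phi)$. Hence $V$ and $W$ are fully $\C$-normalized. By
Lemma~\ref{L:K} and the extension axiom, the restriction map
$\Aut_\C(W) \to \Aut(V) \cong \Sigma_3$ is onto.

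Let $H \norm \Aut_\C(W)$ be the centralizer of $W/V$, and put $H_0 = C_H(V)$, a
normal $2$-subgroup of $\Aut_\C(W)$. As $[W,v] \leq W \cap P = V$, the group $H$
contains $c_v$, which acts on $V$ as a transposition. So $H/H_0 \cong \Sigma_3$.
Take $\theta_V \in H$ of order $3$. By coprime action, $W = V \times X_V$.

By the Sylow axiom each element of $H_0$ is $c_g$ for some $g \in C_T(V) = W$.
Then $[W,g] \leq V \cap [W,W] = 1$. So $H \cong \Sigma_3$, which gives
uniqueness. It follows that $v$ normalizes $X_V$, so
$[X_V,v] \leq X_V \cap V = 1$ and $N_T(V) = W\gen{v} = N_P(V) \times X_V$.
Finally, $T_0 = PN_T(V)$ by a Frattini argument, and $P \cap X_V = 1$.
\end{proof}

By uniqueness, $X_V^g = X_{V^g}$ for $g \in T$. Put
\[
Q = \bigcap_{V \in \V} X_V \norm T \qquad \text{and} \qquad Y_V = C_{X_V}(P).
\]

\begin{lemma}\label{L:Q}
Let $V$ and $V_1$ lie in different $P$-classes of $\V$.
\begin{enumerate}[label=\textup{(\alph*)}]
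\item $Q = X_V \cap X_{V_1}$, and $Q$ is cyclic with involution $x$.
\item $C_T(P) = \gen{z} \times Y_V$ and $|Y_V:Q| \leq 2$.
\item If $g \in X_V$ and $g^2 \in Q$, then $g \in Y_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $X_V \cap X_{V_1}$ centralizes $\gen{V,V_1} = P$, so it lies in every
$P$-conjugate of $X_V$ and of $X_{V_1}$. Thus it is $Q$. Since $P$ and all the
$\theta_V$ centralize $Q$, Lemma~\ref{L:K} gives $Q \leq C_T(\K)$. This proves
(a).

An element of $C_T(P)$ lies in $N_P(V) \times X_V$ and centralizes the first
factor, so $C_T(P) = \gen{z} \times Y_V$. Thus $Y_V$ and $Y_{V_1}$ have index $2$
in $C_T(P)$, and they intersect in $Q$. This proves (b).

In (c), $g$ centralizes $v$ and $g^2$ centralizes $C$, so $c^g \in \{c,cz\}$. As
$P = VC$, we get $[P,g] \leq \gen{z}$, and $g$ normalizes $V_1$. Write $g = ny$
with $n \in N_P(V_1)$ and $y \in X_{V_1}$. Then $n^2 = 1$ because
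$g^2 \in X_{V_1}$, and $n$ centralizes $v$ because $g$ and $y$ do. So
$n \in \gen{z}$, and $g$ centralizes $\gen{V,V_1} = P$.
\end{proof}

Put $L = \Omega_1(X_V)$ for one fixed $V \in \V$. By Lemma~\ref{L:Q}, $L$
centralizes $P$ and has a cyclic subgroup of index at most $2$. Being generated
by involutions, $L$ is therefore $\gen{x}$, a four group, or nonabelian dihedral.
By Lemma~\ref{L:theta},
\[
\Omega_1(T_0) = P \times L \qquad \text{and} \qquad
\Omega_1(C_T(P)) = \gen{z} \times L.
\]

\begin{lemma}\label{L:inv}
Let $u$ be an involution of $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u \in T_0$, then $u$ is $\C$-conjugate into $C_T(P)$.
\item If $u \notin T_0$, then $P\gen{u}$ is dihedral, $[P,u] = C$,
$C_P(u) = \gen{z}$, and the involutions of $Pu$ are $P$-conjugate. Moreover
$\Omega_1(C_T(u)) = Z\gen{u}$.
\item Either $u$ centralizes $P$ or $u$ inverts $v$.
\end{enumerate}
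\end{lemma}
\begin{proof}
If $u \in T_0$, then $u = pl$ with $p \in P$, $l \in L$ and $p^2 = 1$. So either
$u$ centralizes $P$, or $u$ inverts $v$ and $C_P(u) \in \V$. In both cases
$u \in V \times X_V$ for some $V \in \V$. A power of $\theta_V$ moves $u$ into
$\gen{z} \times X_V$, and hence into $C_T(P)$ by Lemma~\ref{L:Q}(c).

If $u \notin T_0$ and $e \in P$ is a noncentral involution, then
$P = \gen{e,e^u}$. So $P\gen{u} = \gen{e,u}$ is dihedral. This gives (c) and all
but the last claim of (b). Let $y \in T_0$ be an involution commuting with $u$.
As $u$ normalizes $C_P(y)$ but no member of $\V$, the element $y$ centralizes
$P$. So $y$ or $yz$ lies in $X_V$. Being fixed by $u$, it lies in
$X_V \cap X_{V^u} = Q$. Hence $y \in Z$, and $\Omega_1(C_T(u)) = Z\gen{u}$ because
$C_T(u) = C_{T_0}(u) \times \gen{u}$.
\end{proof}

Let $\A$ be the set of elementary abelian subgroups of $S$ of largest order, and
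put $J = J(S)$. Since $J \leq \Baum(S) \leq T$, each member of $\A$ lies in $T$
and contains $Z$. A morphism defined on $J$ maps $J$ to itself.

\begin{lemma}\label{L:J}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $u \in C_T(P)$ be an involution. Each $V \in \V$ lies in a member of
$\A$ containing $u$. Hence $P^\phi \leq J$ for all $\phi \in \Hom_\F(C_S(u),S)$,
and in particular $P \leq J$.
\item If $L = \gen{x}$, then $\Omega_1(Z(J)) = Z$. Otherwise $J = P \times L$.
\item If $\phi \in \Aut(J)$ and $z^\phi \neq z$, then $z^\phi = x$ and
$J = P \times P^\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
All maximal elementary abelian subgroups of $P \times L$ have the same rank,
which is $3$ if $L = \gen{x}$ and $4$ otherwise. An elementary abelian subgroup
of $T$ not contained in $T_0$ has rank at most $3$, by Lemma~\ref{L:inv}(b).
Parts (a) and (b) follow.

In (c), $z^\phi \in Z(J) - \gen{z}$, so $z^\phi \notin P$. The normal subgroup
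$P \cap P^\phi$ of $P^\phi$ therefore meets $Z(P^\phi)$ trivially, and so is
trivial. As $P$ and $P^\phi$ are normal in $J$, they commute, and
$P^\phi \leq \gen{z} \times L$. So $L$ is nonabelian, $J = P \times L$, and
$z^\phi \in [L,L]$ is $x$. The projection of $P^\phi$ to $L$ is nonabelian, so
$C_J(P^\phi) = P \times \gen{x}$. Applying $\phi$ to $J = PC_J(P)$ gives
$J = P^\phi P$.
\end{proof}

\section{The $2$-central case: $z \in Z(S)$}\label{S:central}

\begin{proposition}\label{P:central}
$z \notin Z(S)$.
\end{proposition}

Assume in this section that $z \in Z(S)$. We will find an abelian quotient of
$S$ in which $x$ survives, and apply transfer. The orbit of $z$ under
$\Aut_\F(J)$ has odd length by the Sylow axiom, and length at most $2$ by
Lemma~\ref{L:J}(c). So $\Aut_\F(J)$ fixes $z$.

\begin{lemma}\label{L:z}
$z^\F \cap T_0 \subseteq P$ and $C \norm S$. In particular, $z$ is conjugate to
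neither $x$ nor $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:inv}(a) and strong closure, the first claim follows once we show
that each $u \in z^\F \cap C_T(P)$ equals $z$. Take $\phi \in \Hom_\F(C_S(u),S)$
with $u^\phi = z$. If $u \in Z(J)$, then $\phi$ acts on $J$, so it fixes $z$ and
$u = z$. Otherwise $u \notin Z$, so $L \neq \gen{x}$ and $J = P \times L$. Since
$P^\phi \leq J$, we have $z^\phi \in \Omega_1([J,J]) \leq Z(J)$. By the case
already treated $z^\phi = z$, and again $u = z$.

Let $s \in S$ with $P^s \neq P$. The normal subgroup $P^s$ of $J$ is generated by
conjugates of $z$, so it contains an involution $h \notin T_0$. Then
$C = [P,h] \leq P^s$, whence $C = C^s$. Thus $C \norm S$.
\end{proof}

\begin{lemma}\label{L:rigid}
Let $u \in C_T(P)$ be an involution and $\phi \in \Hom_\F(C_S(u),S)$. If
$P^\phi = P$, then $x^\phi = x$.
\end{lemma}
\begin{proof}
Suppose $V \in \V$ and $V \leq A \in \A$. Then $A = V \times (A \cap X_V)$, and
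$V = \gen{z^\F \cap A}$ is invariant under $\Aut_\F(A)$ by Lemma~\ref{L:z}. Let
$H$ be the centralizer of $A/V$ in $\Aut_\F(A)$, and put $H_0 = C_H(V)$, a normal
$2$-subgroup of $\Aut_\F(A)$. Note that $\theta_V|_A \in H$.

If $H_0 \neq 1$, then $[A,H_0] = V$, as $\theta_V$ is irreducible on $V$. Choose
$\psi \in \Hom_\F(A,S)$ with $A^\psi$ fully normalized. Then
$H_0^\psi \leq \Aut_S(A^\psi)$, so $V^\psi \leq J \cap [S,S]$. But $[S,S]$
centralizes the cyclic normal subgroup $C$. So $V^\psi \leq C_T(P)$ by
Lemma~\ref{L:inv}(c), and $V^\psi \leq Z(P)$ by Lemma~\ref{L:z}, which is absurd.

Thus $H$ embeds in $\Sigma_3$, and $A \cap X_V = C_A(O_3(H))$. This description is
preserved by isomorphisms in $\F$. Taking $A$ to contain $u$, we get
$x^\phi \in (A \cap X_V)^\phi \leq X_{V^\phi}$. This holds for all $V \in \V$, so
$x^\phi \in Q$ and $x^\phi = x$.
\end{proof}

\begin{lemma}\label{L:alpha}
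There are an involution $h \in T - T_0$ and $\alpha \in \Aut_\F(C_T(h))$ with
$z^\alpha = h$ and $t^\alpha = t$.
\end{lemma}
\begin{proof}
Suppose first that $T_0$ contains a conjugate $u \neq x$ of $x$. By
Lemma~\ref{L:inv}(a) we may take $u \in C_T(P)$. Choose
$\phi \in \Hom_\F(C_S(u),T)$ with $u^\phi = x$. Then $P \neq P^\phi \leq J$ by
Lemmas~\ref{L:rigid} and \ref{L:J}(a). By Lemma~\ref{L:z} there is an involution
$e \in P$ with $h := e^\phi \in J - T_0$. Hence $L = \gen{x}$ by
Lemma~\ref{L:J}(b), so $u \in Z$ and $u = t$. Now $\phi$ is an automorphism of
$T$ which fixes $z$, and so it interchanges $x$ and $t$. Put $V = \gen{e,z}$, and
choose the generator $\theta_V$ to send $z$ to $e$. Then
$\alpha = \phi^{-1}\theta_V\phi$ is as required.

Suppose now that $x^\F \cap T_0 = \{x\}$. Since
$x^S \subseteq Z(J) \leq C_T(P) \leq T_0$, we have $S = T$. As
$x^\F \neq \{x\}$, Alperin's fusion theorem gives a centric subgroup $E$ and
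$\beta \in \Aut_\F(E)$ with $y := x^\beta \neq x$. Here $Z \leq Z(E)$, so
$y \in Z(E) - T_0$, and $B := \Omega_1(E) = Z\gen{y}$ by Lemma~\ref{L:inv}(b).
Conjugation by $v$ interchanges $y$ with $yz$, and $yx$ with $yt$. If
$yx \sim x$, then $z$ and $t$ are the only involutions of $B$ outside $x^\F$, so
$\beta$ fixes their product $x$. This is false. Hence
$x^\F \cap B = \{x,y,yz\}$, and $\Aut_\F(B)$ is transitive on this set.

Each $\F$-conjugate of $B$ contains a conjugate of $x$ outside $T_0$, and so has
the same description. We may therefore assume that $B$ is fully centralized. The
automorphism $x \mapsto y \mapsto yz \mapsto x$ of $B$ lies in $\F$, fixes $t$,
and sends $z$ to $h := yt$. It extends to $C_S(B) = C_T(h)$.
\end{proof}

Fix $h$ and $\alpha$ as in Lemma~\ref{L:alpha}, and let $D$ be the dihedral group
$P\gen{h}$. Note that $x \notin D$.

\begin{lemma}\label{L:D}
$\Omega_1(Z(J)) = Z$, $|S:T| \leq 2$, $D \norm S$, and $T/D$ is cyclic.
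\end{lemma}
\begin{proof}
We have $z^\alpha = h$ and $x^\alpha = ht = (hx)^v$. Since $x \not\sim z$, and
since all squares in $T$ lie in $T_0$, it follows that
\begin{enumerate}[label=(\roman*)]
\item $h \sim z$, and $h$ is conjugate to neither $hx$ nor $ht$;
\item neither $x$ nor $z$ is a square in $C_T(h)$.
\end{enumerate}

An element of order $4$ in $Q$ would be inverted by $h$, contrary to (i), or
centralized by $h$, contrary to (ii). So $Q = \gen{x}$. Suppose $f \in L - Q$ is
an involution. Then $C_T(P) = Z\gen{f}$ by Lemma~\ref{L:Q}(b), so $[h,f] \in Z$.
By Lemma~\ref{L:inv}(b) and (i), $[h,f] = z$. But then $fv$ centralizes $h$ and
has square $z$, contrary to (ii). So $L = \gen{x}$. Hence
$Z = \Omega_1(Z(J)) \norm S$, and $T = C_S(Z)$ has index at most $2$.

Now $X_V$ has a unique involution, and by Lemma~\ref{L:Q}(b,c) it has at most one
subgroup of order $4$. So $T_0/P \cong X_V$ is cyclic. If $h$ did not centralize
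$T_0/P$, then $h$ would be conjugate into $Phx$ by Lemma~\ref{L:cyclic}, and
hence to $hx$ by Lemma~\ref{L:inv}(b). So $T/P$ is abelian, $D \norm T$, and
$T/D$ is cyclic. The involutions of $T - D$ lie in $Px \cup Phx$, and none of
them is conjugate to $z$, by Lemma~\ref{L:z} and (i). Thus
$D = \gen{z^\F \cap T} \norm S$.
\end{proof}

\begin{lemma}\label{L:abelian}
$S/D$ is abelian.
\end{lemma}
\begin{proof}
Suppose not, and take $b \in S - T$. Multiplying by an element of $P$, we may
assume that $b$ inverts $v$. We have $x^b = xz$, so $P^b \neq P$ by
Lemma~\ref{L:rigid} applied with $u = z$. Thus $b$ interchanges the two classes
of noncentral involutions of $D$, and $C_D(b) = \gen{z}$. So $b^D$ consists of
all the $|D|/2$ elements of $Db$ which invert $v$. By Lemma~\ref{L:cyclic}, $bx$
is $T$-conjugate into $Db$, and it inverts $v$. Hence $b^g = bx$ for some
$g \in T$, and
\[
(b^2)^g = (bx)^2 = b^2z.
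\]
So the group $M = \{m \in T \mid [m,b] \in Z\}$, which contains $g$ and $b^2$, is
nonabelian.

The group $M \cap D$ contains $v$ and has order at most $2|C_D(b)| = 4$. So
$M/\gen{v}$ embeds in the cyclic group $T/D$, and we have a contradiction once we
show that each $m \in M$ centralizes $v$. Let $e$ be a noncentral involution of
$P$. Then $d = ee^b$ generates the cyclic maximal subgroup of $D$, and $e^m = en$
with $n \in C = \gen{d^2}$. As $Z$ centralizes $D$, the actions of $m$ and $b$ on
$D$ commute. So
\[
d^m = (en)(en)^b = d\,n^{-1}n^b \in d\gen{d^4},
\]
and $m$ centralizes $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:central}]
By Lemma~\ref{L:abelian} there is a normal subgroup $N \geq D$ of $S$ with $S/N$
cyclic and $x \notin N$. By Theorem~\ref{T:transfer} and the extension axiom,
there is $\phi \in \Hom_\F(T,S)$ with $x^\phi \in N$. But $\phi$ normalizes $J$,
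and hence $Z$. So $x^\phi \in Z \cap N = \gen{z}$, contrary to Lemma~\ref{L:z}.
\end{proof}

\section{The noncentral case: $z \notin Z(S)$}\label{S:noncentral}

By Proposition~\ref{P:central} and Lemma~\ref{L:J}(c), $z^S = \{z,x\}$. Thus
$|S:T| = 2$, and
\[
J = P \times P^*,
\]
where each element of $S - T$ interchanges $P$ with $P^*$ and $z$ with $x$.
Arguments ``by symmetry'' refer to conjugation by such an element. Let $v^*$ be
an element of order $4$ in $P^*$. Since $t \in Z(S)$ and $x$ is fully centralized
but not central, $x \not\sim t$.

\begin{proposition}\label{P:wreath}
$T = J$, and $S = J\gen{a} \cong P \wr C_2$ for an involution $a$. The class
$x^\F$ consists of the involutions in $P$, in $P^*$ and in $S - J$, together with
the $J$-conjugates of the elements $ee^a$, for $e$ a noncentral involution of
$P$. All other involutions lie in $t^\F$. Moreover, $\gen{a,t}$ is $\F$-conjugate
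to $Z$.
\end{proposition}

We begin with the fusion in $J$. For involutions $e \in P$ and $f \in P^*$,
Lemma~\ref{L:K} and symmetry give
\[
e \sim f \sim x \qquad \text{and} \qquad ex \sim fz \sim t.
\]
When $e$ and $f$ are both noncentral, call them \emph{matched} if $ef \sim x$.
This depends only on their $J$-classes.

\begin{lemma}\label{L:match}
Let $e \in P$ and $f \in P^*$ be noncentral involutions, and put
$V = \gen{e,z}$. Then either $f \in X_V$ and $ef \sim t$, or $fz \in X_V$ and
$ef \sim x$. Matching is a bijection between the two classes of noncentral
involutions of $P$ and those of $P^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:Q}(b), exactly one of $f$ and $fz$ lies in $X_V$. A power of
$\theta_V$ sends $ef$ to $zf \sim t$ in the first case, and sends
$ef = (ez)(fz)$ to $z(fz) = f \sim x$ in the second. As neither $f$ nor $fz$ lies
in $Q$, Lemma~\ref{L:Q}(a) shows that the two classes of $V$ give different
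cases. So $f$ is matched with exactly one class of $P$. By symmetry, $e$ is
matched with exactly one class of $P^*$.
\end{proof}

\begin{lemma}\label{L:T0}
$T_0 = J$. The group $S/J$ is elementary abelian, and it acts semiregularly on
the four classes of noncentral involutions of $P$ and $P^*$.
\end{lemma}
\begin{proof}
The action of $S$ on the four classes preserves two different partitions into
pairs, one given by the factors and one by matching. So its image lies in the
regular normal four subgroup of $\Sigma_4$, and its kernel is the point
stabilizer $T_0$. As $J \leq T_0$, it remains to show that $|X_V| \leq 2^k$.

Let $f \in P^*$ be a noncentral involution. The subgroup $Q\gen{z}$ has index at
most $2$ in $C_T(P)$ and contains no such involution. So it contains the product
of any two of them, and in particular $v^*$. Hence $Q$ contains an element
$w \in \{v^*,v^*z\}$ of order $4$, which $f$ inverts, and the centralizer of $w$
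in $C_T(P)$ is $Q\gen{z}$. By Lemma~\ref{L:Q}(c), $C_{X_V}(w)/Q$ has no
involution, so it is trivial. As $\gen{w} \norm T$, we get $|X_V:Q| \leq 2$. Also
$C_Q(f) = \gen{x}$, and $Q \leq T_0$ preserves the $P^*$-class of $f$. So
$|Q|/2 \leq 2^{k-2}$, as required.
\end{proof}

Each coset $Jb$ with $b \in S - T$ contains an involution. Indeed, write
$b^2 = pp^*$ with $p \in P$ and $p^* \in P^*$. Then $(bp^{-1})^2$ lies in $P^*$
and commutes with $bp^{-1}$, so it lies in $P^* \cap P = 1$. If $b$ is itself an
involution, then $J\gen{b} \cong P \wr C_2$. Hence the involutions of $Jb$ are
$J$-conjugate, and $C_J(b) = \{pp^b \mid p \in P\} \cong P$.

Call $b \in S - T$ \emph{aligned} if $e$ and $e^b$ are matched for every
noncentral involution $e \in P$. In that case every involution of $C_J(b) - Z$ is
conjugate to $x$, since it has the form $ee^b$.

The members of $\A$ are the groups $A = \gen{e,z} \times \gen{f,x}$, for
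noncentral involutions $e \in P$ and $f \in P^*$. They satisfy
$N_T(A) \leq T_0 = J$, so $C_S(A) = A$ and $|\Aut_T(A)| = 4$.

\begin{lemma}\label{L:S5}
If $e$ and $f$ are matched and $A$ is as above, then $\Aut_\F(A)$ acts faithfully
as $\Sigma_5$ on
\[
t^\F \cap A = \{t,\,ex,\,et,\,fz,\,ft\}.
\]
The aligned elements form exactly one coset of $J$.
\end{lemma}
\begin{proof}
The displayed set is read off from the fusion in $J$, and it generates $A$. With
$V = \gen{e,z}$, the map $\theta_V$ fixes $x$ and $fz$, so it induces a $3$-cycle
on $\{t,ex,et\}$. By symmetry there is a $3$-cycle on $\{t,fz,ft\}$, and $v$
induces the transposition $(ex,\,et)$. These generate $\Sigma_5$.

A member of $\A$ built from an unmatched pair contains nine conjugates of $t$. So
we may replace $A$ by a fully normalized conjugate. Then $|\Aut_S(A)| = 8$, so
some $b \in S - T$ normalizes $A$. This $b$ interchanges the classes in one
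matched pair, and hence also those in the other. So $b$ is aligned, and the coset
$Jb$ is unique by semiregularity.
\end{proof}

\begin{lemma}\label{L:fixt}
Let $b \in S - T$ be an involution. Then $S = JC_S(b)$, and every
$\phi \in \Hom_\F(C_S(b),S)$ fixes $t$.
\end{lemma}
\begin{proof}
As $S/J$ is abelian and $J$ is transitive on the involutions of $Jb$, a Frattini
argument gives $S = JC_S(b)$. Put $w = (vv^b)^\phi$, so that $w^2 = t^\phi$. It
suffices to show that $w^2 \in Z$, because $t^\F \cap Z = \{t\}$. This is clear
if $w \in J$.

If $T > J$, an element of $C_T(b) - J$ interchanges the two classes of noncentral
involutions of $C_J(b)$. So $vv^b \in [C_S(b),C_S(b)]$, and $w \in [S,S] \leq J$.
If $T = J$ and $w \notin J$, then $w$ is aligned by Lemma~\ref{L:S5}. As
$w^2 \in C_J(w)$ is not conjugate to $x$, again $w^2 \in Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:wreath}]
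Let $b$ be any involution of $S - T$. By Theorem~\ref{T:transfer} it has a fully
centralized conjugate $b_1 \in T$. If $b_1 \notin J$, then $C_J(b_1) = Z$ by
Lemma~\ref{L:inv}(b) and symmetry, which gives the contradiction
\[
|C_S(b_1)| \leq 4|S:J| < 2^k|S:J| = |C_S(b)|.
\]
So $b$ is conjugate to $x$ or $t$. Lemma~\ref{L:fixt} and the extension axiom
exclude $t$. Hence there is $\phi \in \Hom_\F(C_S(b),T)$ with $b^\phi = x$ and
$t^\phi = t$.

Let $e \in P$ be a noncentral involution, and put $u = (ee^b)^\phi \in T - Z$.
Then $ux$ and $uz$ are the images of the involutions $ee^bb$ and $ee^btb$ of
$Jb$, so both are conjugate to $x$. As $C_T(J) = Z$, Lemma~\ref{L:inv}(c) and
symmetry show that $u$ inverts $v$ or $v^*$. So $u$ is conjugate to $uz$ or $ux$,
and $ee^b \sim x$.

Thus every involution of $S - T$ is aligned. By Lemma~\ref{L:S5}, $S - T$ is a
single coset of $J$, so $T = J$. The remaining claims follow on taking $a = b$.
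\end{proof}

\section{Identification of $\F$}\label{S:identify}

\begin{proposition}\label{P:unique}
Up to isomorphism, $\F$ is determined by $k$.
\end{proposition}

Let $\F_1$ be a second system satisfying Hypothesis~\ref{H:main} with the same
$k$. By Proposition~\ref{P:wreath} we may identify the underlying groups so that
$\F$ and $\F_1$ share $S$, $P$ and $a$. They then share $x$, $z$ and $t$, and have
the same two classes of involutions. Let $\F_0$ be the fusion system over $S$
consisting of their common morphisms. By symmetry it suffices to prove that
$\F = \F_0$. The plan is to compose a given morphism with morphisms of $\F_0$
until it fixes $t$, and then until it normalizes $Z$. The first lemma applies at
that point.

\begin{lemma}\label{L:NZ}
$N_\F(Z) = \F_S(S)$.
\end{lemma}
\begin{proof}
As $Z \norm S$, the system $N_\F(Z)$ is saturated. By Alperin's fusion theorem it
suffices to show that if $Z \leq E \leq S$, and $\beta \in \Aut_\F(E)$ has odd
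order and normalizes $Z$, then $\beta = 1$. Now $\beta$ fixes $t$, so it
centralizes $Z$ and lies in $\C$ on restriction to $E_1 = C_E(Z) = E \cap J$.
Hence it normalizes $E_2 = E \cap P$. Each of $E_2$ and $E_1/E_2$ embeds in a
dihedral group and has an involution fixed by $\beta$, so $\beta$ centralizes
both. As $|E:E_1| \leq 2$, coprime action gives $\beta = 1$.
\end{proof}

\begin{lemma}\label{L:movet}
For each $u \in t^\F$, some morphism of $\F_0$ defined on $C_S(u)$ sends $u$ to
$t$.
\end{lemma}
\begin{proof}
For $V \in \V$, the complement $X_V$ to $V$ in $C_T(V) = V \times P^*$ is
determined by the classes of involutions, by Lemma~\ref{L:match}. So $\theta_V$
lies in $\F_0$.

Suppose $u \neq t$. Conjugating by $a$ if necessary, we have $u = ef$ for
involutions $e \in P - \gen{z}$ and $f \in P^*$. Put $V = \gen{e,z}$; then
$f \in X_V$. All elements of $S - J$ are aligned, so $C_S(u) \leq C_T(V)$. A power
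of $\theta_V$ sends $u$ to $zf$. If $f = x$ we are done. Otherwise apply that case
to $(zf)^a = f^ax$.
\end{proof}

\begin{lemma}\label{L:moveZ}
For each $\F$-conjugate $Z_1$ of $Z$ containing $t$, some morphism of $\F_0$
defined on $N_S(Z_1)$ sends $Z_1$ to $Z$.
\end{lemma}
\begin{proof}
Write $Z_1 = \gen{y,t}$, so that $y \sim yt \sim x$. We may assume $Z_1 \neq Z$,
and then $y \notin P \cup P^*$. Up to $S$-conjugacy, $y = ee^a$ for a noncentral
involution $e \in P$, or $y = a$. Put $d = vv^a$.

\smallskip
\emph{Case 1: $y = ee^a$.} Put $f = e^a$ and $A = \gen{e,z,f,x}$. Then
$U := N_S(Z_1) = A\gen{d,a}$. The four group $U/A$ permutes the basis
$\{ex,et,fz,ft\}$ of $A$ regularly. So $H^1(U/A,A) = 0$, which means that every
automorphism of $U$ centralizing $A$ and $U/A$ is inner.

A $3$-cycle on this basis normalizes $\Aut_U(A)$, and it lies in both $\F$ and
$\F_1$ by Lemma~\ref{L:S5}. All members of $\A$ are self-centralizing, so by the
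extension axiom it extends to automorphisms $\rho \in \Aut_\F(U)$ and
$\rho_1 \in \Aut_{\F_1}(U)$. These agree on $A$, and hence on
$U/A \cong \Aut_U(A)$. So they differ by an inner automorphism, and $\rho$ lies in
$\F_0$. The three partitions of the basis into pairs give three subgroups, each
generated by $t$ and the product of a pair. They include $Z$ and $Z_1$, and
$\rho$ permutes them transitively.

\smallskip
In the remaining cases $y = a$. Put $\Delta = C_J(a) = \gen{cc^a,ee^a}$, where
$e \in P$ is a noncentral involution. As $a^x = at$, we have
$R := N_S(Z_1) = \Delta\gen{x,a}$.

\smallskip
\emph{Case 2: $y = a$ and $k = 3$.} Here $\Delta = \gen{d,ee^a}$, so $R \leq U$
with $U$ as in Case~1. Since $\rho$ is transitive on the nontrivial cosets of $A$
in $U$, a power of $\rho$ sends $Z_1$ into $A\gen{d} \leq J$ and fixes $t$. We
then finish by Case~1.

\smallskip
\emph{Case 3: $y = a$ and $k \geq 4$.} Put
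\[
R_1 = \gen{dx,\,da} \cong Q_8 \qquad \text{and} \qquad R_2 = \gen{cc^a,\,ee^axa}.
\]
The element $cc^a$ centralizes $d$, $x$ and $a$, while conjugation by $ee^axa$
multiplies each of them by $t$. Also $d \in R_2$. So $R = R_1R_2$ and
$R_2 = C_R(R_1)$. Let $\Gamma \cong \Aut(Q_8) \cong \Sigma_4$ be the group of
automorphisms of $R$ which normalize $R_1$ and centralize $R_2$. Some element of
$\Gamma$ sends $da$ to $dx$, and hence $a$ to $x$. So it suffices to show that
$\Gamma \leq \Aut_\F(R)$; the same argument applies to $\F_1$, by the last claim
of Proposition~\ref{P:wreath}.

As $Z \norm S$, there is $\psi \in \Hom_\F(R,S)$ with $Z_1^\psi = Z$. Composing
with $c_a$ if necessary, we may assume $a^\psi = x$. Then $x^\psi$ does not
commute with $x$, so it is an involution outside $J$. Composing with conjugation
by an element of $J$, we may also assume $x^\psi = a$. Now $\psi$ normalizes
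$\Delta = C_S(\gen{x,a})$, and hence $\gen{d}$ and $R$. It interchanges
$\gen{dx}$ and $\gen{da}$, so it normalizes $R_1$, $R_2$ and $\Gamma$.

Choose $w \in C$ with $w^2 = v$, and put $n = w^{-1}w^a$. Then $n^2 = (dx)^{-1}$,
and both $a$ and $ee^a$ invert $n$. So $n$ centralizes $R_2$ and $dx$, while
$(da)^n = (da)(dx)^{-1}$. Thus $c_n \in \Gamma$ has order $4$ and does not
centralize $da$. The element $\psi^{-1}c_n\psi \in \Gamma$ has order $4$ and does
centralize $da$. Two distinct cyclic subgroups of order $4$ generate $\Sigma_4$,
so $\Gamma \leq \Aut_\F(R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:unique}]
Let $E$ be $\F$-centric and $\F$-radical, so that $t \in Z(E)$. We claim that
$x \in E$. If $\Aut_\F(E)$ moves $t$, then $E$ centralizes an element of
$t^\F - Z$. As the elements of $S - J$ are aligned, $E \leq J$, and so
$x \in C_S(E) \leq E$. Otherwise the centralizer of $E/\gen{t}$ in $\Aut_\F(E)$ is
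a normal $2$-subgroup. It contains $c_x$, because $[S,x] = \gen{t}$. So
$c_x \in \Inn(E)$, and again $x \in E$.

Let $\beta \in \Aut_\F(E)$. Since $E \leq C_S(t^\beta)$, Lemma~\ref{L:movet}
gives a morphism $\gamma$ of $\F_0$, defined on $E$, such that $\beta\gamma$ fixes
$t$. Since $Z^{\beta\gamma} \norm E^\gamma$, Lemma~\ref{L:moveZ} gives a morphism
$\delta$ of $\F_0$, defined on $E^\gamma$, such that $\beta\gamma\delta$
normalizes $Z$. By Lemma~\ref{L:NZ}, $\beta\gamma\delta$ lies in $\F_0$, and
therefore so does $\beta$. Alperin's fusion theorem now gives $\F = \F_0$.
\end{proof}

It remains to check that $L_4(q)$ provides an example. The facts used about
orthogonal groups are in \cite[\S2.5 and Proposition~2.9.1]{KL}.

\begin{proposition}\label{P:exists}
If $q \equiv 3 \pmod 4$ is a prime power and $\nu_2(q+1) = k-1$, then the
$2$-fusion system of $L_4(q)$ satisfies Hypothesis~\ref{H:main} with $|P| = 2^k$.
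\end{proposition}
\begin{proof}
Let $W = W_1 \perp W_2 \perp W_3$ be an orthogonal space over $\mathbf{F}_q$, with
$W_1$ and $W_2$ anisotropic planes and $W_3$ a hyperbolic plane. Let
$G = \Omega(W)$ be the kernel of the map $\sigma\colon O(W) \to C_2 \times C_2$
given by the determinant and the spinor norm. As $-1$ is a nonsquare, the map
$-1_{W_i}$ has trivial spinor norm for $i = 1,2$, but not for $i = 3$. So
$-1_W \notin G$ and $G \cong P\Omega_6^+(q) \cong L_4(q)$. The $2$-part of $|G|$
is $2^{2k+1}$.

A Sylow $2$-subgroup $D$ of $O(W_1) \cong O(W_2)$ is dihedral of order $2^k$. Its
noncentral involutions are reflections, and both spinor norms occur among them.
Also $\sigma$ maps a Sylow $2$-subgroup $E$ of $O(W_3)$ isomorphically onto
$C_2 \times C_2$. So $S = G \cap ((D \wr C_2) \times E)$ projects isomorphically
onto $D \wr C_2$ and is a Sylow $2$-subgroup of $G$.

Put $\F = \F_S(G)$, and let $x \in S$ act as $-1$ on $W_1$ and trivially on
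$W_1^\perp$. Then $T = C_S(x)$ is the base group, which equals $J(S)$ and
$\Baum(S)$. In particular $x^\F \neq \{x\}$. The central involution of $S$ has a
$4$-dimensional $(-1)$-eigenspace, so $x$ is fully centralized. The group
$K = \Omega(W_2 \perp W_3) \cong L_2(q^2)$ is normal in $C_G(x)$, and
$P = S \cap K$ is the second factor of the base group. So $\K = \F_P(K)$ is normal
in $C_\F(x) = \F_T(C_G(x))$ \cite[I.5.4, I.6.2]{AKO}. Since $G$ and $K$ are
simple, $\F$ and $\K$ are perfect by the focal subgroup theorem.

Finally, $C_T(\K)$ lies in $C_T(P) \cong C_2 \times D$, and it contains $x$ but
not $z$. If it is not cyclic, then it contains an involution $f$ acting as a
reflection on $W_1$ and as $\pm 1$ on $W_2$. The elements $fe$, for $e$ a
noncentral involution of $P$, are then all conjugate. Each acts as a reflection on
$W_1$ and on $W_2$. It acts on $W_3$ as $1$ if these two reflections have the same
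spinor norm, and as $-1$ otherwise. Both possibilities occur, giving
$(-1)$-eigenspaces of dimensions $2$ and $4$. This contradiction shows that
$C_T(\K)$ is cyclic.
\end{proof}

\end{document}
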